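\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\dlp}{\mathfrak K}
\newcommand{\near}{{\rm near}}
\newcommand{\far}{{\rm far}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Inverses of Fast Multipole Matrices]{Sharp Rank Estimates for\\ Inverses of Fast Multipole Matrices}
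\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the inverse of a well-conditioned matrix with low-rank far field again has a low-rank far field, and we determine the rank. Suppose that the unknowns are attached to points of an $m$-dimensional set and that the far-field blocks of $A$ have $\varepsilon$-rank $O(|\log\varepsilon|^n)$. Then those of $A^{-1}$ have $\varepsilon$-rank $O(|\log\varepsilon|^{\max\{n,m-1\}})$, with an extra factor $\log|\log\varepsilon|$ if $n=m-1$. These bounds do not depend on the size of $A$, and they are attained for every integer $m$. No differential equation, symmetry, or definiteness is assumed. We apply the result to second-kind integral equations on locally refined meshes and to the inversion of hierarchical matrices in almost linear time with guaranteed accuracy.
\end{abstract}

\maketitle

%=====================================================================
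\section{Introduction}
%=====================================================================

\noindent
Fast methods for dense matrices exploit that well-separated groups of unknowns interact through few degrees of freedom. In the fast multipole method~\cite{GR87}, each index $i$ is attached to a point $x_i\in\R^d$, and for every cube $Q$ one has
\begin{equation}\label{intro:A}
 \rank_{\varepsilon\norm A}\big(A|_{\{x_i\in Q\}\times\{x_j\notin 3Q\}}\big)\lesssim|\log\varepsilon|^{n},
\end{equation}
and likewise for the transpose of $A$. Here, $\rank_\varepsilon$ counts the singular values larger than $\varepsilon$. For the Laplace kernel, $n=d-1$. Fast direct solvers such as $\HH$-matrix inversion~\cite{Hac99,GH03}, the inverse fast multipole method~\cite{AD14}, and strong recursive skeletonization~\cite{MHDY17} are built on the expectation that structure of this kind survives inversion; see the survey~\cite{MO25}. Whether it does is not clear, since \eqref{intro:A} says nothing about the blocks between adjacent cubes, and these have large rank. The problem of deciding which compressible matrices have compressible inverses is stated, for example, in the introduction of~\cite{AFM22}.

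We solve this problem for well-conditioned matrices. Let the points lie on a set of dimension $m$, and let $\kappa=\norm A\norm{A^{-1}}$. In simplified form, Theorem~\ref{thm:main} states that \eqref{intro:A} implies
\begin{equation}\label{intro:inv}
 \rank_{\varepsilon\norm{A^{-1}}}\big(A^{-1}|_{\{x_i\in Q\}\times\{x_j\notin 3Q\}}\big)
 \lesssim\kappa^m
 \begin{cases}
 |\log\varepsilon|^{n}, & n>m-1,\\
 |\log\varepsilon|^{n}\log|\log\varepsilon|, & n=m-1,\\
 |\log\varepsilon|^{m-1}, & n<m-1,
 \end{cases}
\end{equation}
for small $\varepsilon$. The hidden constant is independent of the number of points and of their spacing. Theorem~\ref{thm:sharp} shows that, for integer $m$, the dependence on $\varepsilon$ is optimal in all three cases. Thus, inversion preserves the class \eqref{intro:A} if and only if $n>m-1$. Boundary integral equations have $m=n=d-1$ and satisfy this condition.

\subsubsection*{Applications}
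For Galerkin matrices of the second-kind operators $\lambda+\dlp$ and $\lambda+\dlp'$, where $\dlp$ is the double-layer operator, we obtain ranks $O(|\log\varepsilon|^{d-1})$ for the inverse on all shape-regular meshes on which the method is $L^2$-stable (Corollary~\ref{cor:bem}). The argument extends to collocation, to locally corrected quadrature, and to other kernels.

A second application is algorithmic. Every $\HH$-matrix of size $N$, depth $p$, and block rank $r_0$ can be inverted to accuracy $\varepsilon$ by a deterministic algorithm in $N\cdot{\rm poly}(p,r_0,\kappa,|\log\varepsilon|)$ operations (Corollary~\ref{cor:alg}). No assumption on the ranks of intermediate results is needed.

\subsubsection*{Novelty}
The known rank estimates for inverses of discretized operators use an elliptic equation. Finite element matrices are treated in~\cite{BH03,AFM22}. The closest results for dense matrices are those of Faustmann, Melenk, and Praetorius~\cite{FMP16,FMP17}, who obtain ranks $O(|\log\varepsilon|^{d+1})$ for the simple-layer and the hypersingular operator on quasi-uniform meshes; see also~\cite{KM19,FMP21}. Hauck, Ma, and Peterseim~\cite{HMP26} recently reached the exponent $d-1$ for local solutions of elliptic equations with rough coefficients. Purely algebraic results are available for banded and sparse matrices~\cite{DMS84,BF11}, for matrices with decaying entries~\cite{Jaf90}, and for formats in which also the blocks between adjacent clusters have low rank~\cite{MO25}. We know of no earlier estimate for the inverse under the hypothesis \eqref{intro:A} alone. The new features are: 1)~only singular values of $A$ enter; 2)~the rank is determined up to a constant, for any polynomially growing (doubling) right-hand side in \eqref{intro:A}; 3)~it is independent of $N$ and of the grading of the points; 4)~the estimate leads to an inversion algorithm with a complete error and cost analysis.

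The proof rests on the idea by which Aurada, Feischl, F\"uhrer, Karkulik, Melenk, and Praetorius~\cite{AFF15} establish weighted estimates for boundary integral operators. They cut the operator at the scale on which the weight is essentially constant, control the near field by boundedness alone, and control the far field by interior regularity. We apply this splitting to an exponential weight, introduced by conjugation as in Combes and Thomas~\cite{CT73}. The near field then becomes a small perturbation. The far field is exponentially large, but only in few directions, so we measure it by a determinant and not by a norm. Harnack's inequality in the complex exponent of the weight turns this upper bound into a bound for the inverse. Estimating resolvents by determinants is classical~\cite{GK69}, and gaining one dimension by means of determinants is familiar from the theory of harmonic functions~\cite{CM98}.

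Two limitations should be stated. First, we show that the dependence on $\kappa$ is at least $\kappa^{m-1}$ and at most $\kappa^m$, and we do not close this gap. In particular, our estimates are not uniform for first-kind equations. Second, we do not analyze the particular elimination schemes of~\cite{GH03,AD14,MHDY17}.

\subsubsection*{General notation}
Matrices are complex, $\norm\cdot$ is the spectral norm, and $s_1(B)\ge s_2(B)\ge\dots$ are the singular values of $B$. Submatrices are identified with their extensions by zero when convenient. We set $\log^+\beta=\max\{0,\log\beta\}$. Unless stated otherwise, the constants $C$ and those hidden in $\lesssim$ depend only on $d$, $m$, and the constants $C_{\dim}$, $C_\rho$ defined below.

%=====================================================================
\section{Points, Rank Profiles, and Hierarchical Matrices}
%=====================================================================

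\subsection{Dyadic cubes and point sets}
A dyadic cube of side $t\in2^{\Z}$ is a set $Q=t(\alpha+[0,1)^d)$ with $\alpha\in\Z^d$. The concentric half-open cube of side $ct$ is denoted by $cQ$. Dyadic cubes $Q,Q'$ of equal side are \emph{neighbors} if $Q'\subseteq3Q$. They are \emph{partners} if they are not neighbors but their parents are. Each cube has at most $6^d$ partners.

Let $I$ be an index set with $N<\infty$ elements, and let $x_i\in\R^d$, $i\in I$, be points that need not be distinct. We put
\[
 I_Q:=\{i: x_i\in Q\},\qquad I_Q^\far:=\{i: x_i\notin3Q\},
\]
and call $Q$ \emph{occupied} if $I_Q\neq\emptyset$. Throughout, the points have \emph{dimension} $m\in[1,d]$ in the following sense:
\begin{equation}\label{eq:dim}
 \text{a dyadic cube of side $R$ contains at most $C_{\dim}(R/t)^m$ occupied cubes of side $t\le R$.}
\end{equation}
This always holds with $m=d$. For points on the boundary of a bounded Lipschitz domain, it holds with $m=d-1$.

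\subsection{Singular values}
The number $\rank_\varepsilon(B):=\#\{j:s_j(B)>\varepsilon\}$ is the least rank of a matrix within distance $\varepsilon$ of $B$. We also use
\[
 \Lambda(B):=\sum_j\log\big(1+s_j(B)\big).
\]

\begin{facts}\label{facts}
\begin{enumerate}[\rm(i)]
\item $s_j(XBY)\le\norm X\norm Y s_j(B)$ and $s_j(B+B')\le s_j(B)+\norm{B'}$.
\item $\Lambda(B+B')\le\Lambda(B)+\Lambda(B')$.
\item If a block matrix has at most $c$ non-zero blocks in each block row and block column, then its norm is at most $c$ times the largest norm of a block.
\end{enumerate}
\end{facts}

Statements (i) and (iii) are elementary. Statement (ii) is Rotfel'd's inequality for the concave function $\log(1+s)$; see~\cite[Thm.~IV.2.14]{Bha97} or~\cite{SS75}.

\subsection{Rank profiles}
\begin{definition}\label{def:F}
A \emph{profile} is a non-decreasing function $\rho:[1,\infty)\to[1,\infty)$ with $\rho(2k)\le C_\rho\,\rho(k)$. The \emph{far-field blocks} of $A\in\C^{I\times I}$ are $A|_{I_Q\times I_Q^\far}$ and $A|_{I_Q^\far\times I_Q}$, where $Q$ is any dyadic cube. We write $A\in\FF(\rho,a)$ if $\norm A\le a$ and every far-field block $B$ satisfies
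\[
 \rank_{ae^{-k}}(B)\le\rho(k)\quad\text{for all }k\ge1.
\]
\end{definition}

With $\nu:=\log_2C_\rho$, a profile satisfies
\begin{equation}\label{eq:growth}
 \rho(\theta k)\le C_\rho\,\theta^\nu\rho(k)\quad\text{for all }\theta,k\ge1.
\end{equation}
The effect of inversion will be described by the function
\begin{equation}\label{eq:star}
 \rho^*(k):=\sum_{j=0}^{\lfloor\log_2k\rfloor}(k/2^j)^{m-1}\rho(2^j).
\end{equation}
It is again a profile, since $\rho^*(2k)\le(2^{m-1}+C_\rho)\rho^*(k)$.

\subsection{Hierarchical matrices}\label{sec:H}
Whenever we speak of hierarchical matrices, we assume that the points lie in $[0,1)^d$ and that each dyadic cube of side $2^{-p}$ contains at most $n_0$ indices, where $p\ge2$ is the \emph{depth}. Then $I\times I$ is partitioned into the \emph{admissible} blocks $I_Q\times I_{Q'}$ of partners of side $2^{-\ell}$, $2\le\ell\le p$, and the blocks of neighbors of side $2^{-p}$. The set $\HH(r)$ consists of all matrices whose admissible blocks have rank at most $r$. These blocks are stored in factored form.

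Let $T_rX\in\HH(r)$ be obtained from $X$ by truncating the singular value decomposition of each admissible block $b$. Facts~\ref{facts}(iii), applied on each level, give
\begin{equation}\label{eq:trunc}
 \norm{X-T_rX}\le6^dp\,\max_b s_{r+1}(X|_b).
\end{equation}

%=====================================================================
\section{Main result and applications}
%=====================================================================

\subsection{Rank estimates}
Our main theorem bounds the profile of the inverse.

\begin{theorem}\label{thm:main}
Let $A\in\FF(\rho,a)$ be invertible, and set $\kappa:=a\norm{A^{-1}}$. Then every far-field block $B$ of $A^{-1}$ satisfies
\begin{equation}\label{eq:main}
 \rank_{\norm{A^{-1}}e^{-k}}(B)\le C_{\rm inv}\,\kappa^m\rho^*(k)\quad\text{for all }k\ge1.
\end{equation}
The constant $C_{\rm inv}\ge1$ depends only on $d$, $m$, $C_{\dim}$, and $C_\rho$.
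\end{theorem}

The next theorem shows that $\rho^*$ is the correct function for every $\rho$, and that a power of $\kappa$ is needed if $m>1$. Both theorems are proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:sharp}
Let $m\in\{1,\dots,d\}$, let $\rho$ be a profile, and let $k=2^J$ with an integer $J\ge0$.
\begin{enumerate}[\rm(i)]
\item There are points of dimension $m$ with $C_{\dim}=1$ and a matrix $A\in\FF(\rho,2)$ with $\norm{A^{-1}}\le2$ such that a far-field block of $A^{-1}$ has at least $\rho^*(k)/2$ singular values $\ge e^{-2k}$.
\item For each $K\in\{2,4,8,\dots\}$, there are such points and $A\in\FF(\rho,2)$ with $\norm{A^{-1}}\le K$ such that a far-field block of $A^{-1}$ has at least $(Kk)^{m-1}$ singular values $\ge e^{-4k}$.
\end{enumerate}
\end{theorem}

For $\rho(k)=k^n$, the sum \eqref{eq:star} is geometric. Up to constants, it equals $k^n$ for $n>m-1$, $k^n(1+\log k)$ for $n=m-1$, and $k^{m-1}$ for $n<m-1$. This gives \eqref{intro:inv} and its optimality.

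\begin{remark}
Estimate \eqref{eq:main} extends to the usual admissibility condition. Suppose that the points of $\tau,\sigma\subseteq I$ have distance $\Delta>0$ and that those of $\tau$ have diameter at most $\eta\Delta$. Choose $t\in2^\Z$ with $\Delta/2<2\sqrt d\,t\le\Delta$. The points of $\tau$ occupy a bounded number of cubes $Q$ of side $t$, and $\sigma\subseteq I_Q^\far$ for each of them. We apply \eqref{eq:main} to these cubes with $k+C$ in place of $k$. This proves \eqref{eq:main} for the blocks $\tau\times\sigma$ and $\sigma\times\tau$, with a constant that also depends on $\eta$.
\end{remark}

\begin{corollary}\label{cor:H}
Let $m>1$, let $A\in\HH(r_0)$ with $r_0\ge n_0$ be invertible, and set $\kappa:=\norm A\norm{A^{-1}}$. For each $\varepsilon\in(0,1)$, there is $X\in\HH(r)$ with
\[
 \norm{A^{-1}-X}\le\varepsilon\norm{A^{-1}}\quad\text{and}\quad r\lesssim\kappa^m\,p\,r_0\,\big(\log(2p/\varepsilon)\big)^{m-1}.
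\]
\end{corollary}

\begin{proof}
A far-field block of a cube of side at least $2^{-p}$ meets only admissible blocks, namely at most $6^d$ for the cube and for each of its ancestors. Smaller cubes contain at most $n_0$ indices. Hence, $A\in\FF(\rho,\norm A)$ with the constant profile $\rho=6^dpr_0$. Apply Theorem~\ref{thm:main} with $k=\log(6^dp/\varepsilon)$, and use \eqref{eq:trunc} for $X=T_rA^{-1}$.
\end{proof}

\begin{corollary}\label{cor:chol}
In the setting of Section~\ref{sec:H}, order $I$ so that each $I_Q$ is an interval. Let $A\in\FF(\rho,a)$ be Hermitian positive definite with Cholesky factorization $A=LL^*$, and set $\kappa:=a\norm{A^{-1}}$. Then every admissible block $b$ satisfies
$\rank_{\kappa a^{1/2}e^{-k}}(L|_b)\le C_{\rm inv}\kappa^m\rho^*(k)$ for all $k\ge1$.
\end{corollary}

\begin{proof}
Let $b=\tau\times\sigma$, where $\sigma$ precedes $\tau$; otherwise $L|_b=0$. Let $\pi$ be the set of indices preceding $\sigma$, and let $A'$ be the principal submatrix of $A$ on $\pi\cup\sigma\cup\tau$. Then $A'\in\FF(\rho,a)$ and $\norm{A'^{-1}}\le\norm{A^{-1}}$. Let $S$ be the Schur complement obtained by eliminating $\pi$ from $A'$. Its inverse $Z$ is the restriction of $A'^{-1}$ to $\sigma\cup\tau$. We have $S_{\sigma\sigma}=L_{\sigma\sigma}L_{\sigma\sigma}^*$, $S_{\tau\sigma}=L_{\tau\sigma}L_{\sigma\sigma}^*$, and $Z_{\tau\sigma}S_{\sigma\sigma}+Z_{\tau\tau}S_{\tau\sigma}=0$. Therefore, $L_{\tau\sigma}=-Z_{\tau\tau}^{-1}Z_{\tau\sigma}L_{\sigma\sigma}$, where $\norm{Z_{\tau\tau}^{-1}}\le a$ and $\norm{L_{\sigma\sigma}}\le a^{1/2}$. Theorem~\ref{thm:main} for $A'$ bounds the singular values of $Z_{\tau\sigma}$.
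\end{proof}

\subsection{Application to integral equations of the second kind}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with piecewise $C^1$-boundary. Let $\mathcal T$ be a regular, shape-regular triangulation of $\partial\Omega$ in the sense of~\cite[Def.~2.4]{AFF15}. It may be arbitrarily graded. With the fundamental solution $G$ of the Laplacian and the unit normal $\mathbf n$, the double-layer operator
\[
 \dlp v(x)={\rm p.v.}\int_{\partial\Omega}\partial_{\mathbf n(y)}G(x-y)\,v(y)\,ds_y
\]
and its adjoint $\dlp'$ are bounded on $L^2(\partial\Omega)$; see~\cite{Ver84}. We use discontinuous piecewise polynomials of degree $q$, with an $L^2$-orthonormal basis $(\varphi_i)_{i\in I}$ in which each $\varphi_i$ is supported on one element $T_i$. We pick any points $x_i\in T_i$.

\begin{corollary}\label{cor:bem}
Let $\lambda\in\C$, and suppose that the Galerkin matrix $A$ of $\lambda+\dlp$ or $\lambda+\dlp'$ is invertible. Set $a:=1+|\lambda|+\norm\dlp_{L^2\to L^2}$ and $\kappa:=a\norm{A^{-1}}$. Then every far-field block $B$ of $A^{-1}$ satisfies
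\[
 \rank_{\norm{A^{-1}}e^{-k}}(B)\le C\,\kappa^{d-1}k^{d-1}\quad\text{for all }k\ge1.
\]
The constant $C$ depends only on $\partial\Omega$, $q$, and the shape regularity of $\mathcal T$.
\end{corollary}

\begin{proof}
Clearly, $\norm A\le a$. We check the hypotheses of Proposition~\ref{prop:kernel} below with $m=d-1$, $\omega_i=\overline{T_i}$, and $h_i=\diam T_i$. By~\cite[Lemma~2.7 and Section~4.1]{AFF15}, there is $c>0$ such that elements with $\dist(T_i,T_j)<ch_j$ touch and have comparable size. This gives \eqref{eq:K1}. If $\omega_j$ meets a ball of radius $t$, then the doubled ball contains a part of $T_j$ of area $\gtrsim\min\{h_j,t\}^{d-1}$. The area of $\partial\Omega$ in that ball is $\lesssim t^{d-1}$, and \eqref{eq:K2} follows.

For elements at positive distance, the entry of $\lambda+\dlp$ has the form \eqref{eq:K3} with $g_l=-\partial_lG$, $d\mu_{i,l}=\overline{\varphi_i}\,ds$, and $d\mu'_{j,l}=\mathbf n_l\varphi_j\,ds$, $l=1,\dots,d$. The case of $\dlp'$ is analogous. The functions $g_l$ are harmonic and of size $O(|z|^{1-d})$, so \eqref{eq:K4} is the interior estimate for derivatives of harmonic functions. Hence, $A\in\FF(Ck^{d-1},a)$, and Theorem~\ref{thm:main} applies with $n=m=d-1$.
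\end{proof}

\begin{remark}
Boundedness of $\kappa$ along a sequence of meshes is exactly $L^2$-stability of the Galerkin method. For instance, it holds on all sufficiently fine meshes if $\partial\Omega$ is $C^1$, $\lambda\ne0$, and the operator is injective, because $\dlp$ is then compact~\cite{FJR78}. On general Lipschitz boundaries, stability cannot be taken for granted~\cite{CWS22}.
\end{remark}

\subsection{Application to fast inversion}
We count arithmetic operations. As is customary~\cite{GH03}, a singular value decomposition is counted with cubic cost. Newton's iteration with truncation is analyzed in~\cite{HKT08} for a compressible limit and a good initial guess, and homotopies for structured Newton iterations appear in~\cite{Pan01}. Theorem~\ref{thm:main} provides compressibility along a whole homotopy, so that neither assumption is needed.

\begin{corollary}\label{cor:alg}
In the setting of Section~\ref{sec:H}, let $A\in\FF(\rho,a)$ be invertible, and let $a$ and a bound $\kappa\ge a\norm{A^{-1}}$ be known. For $\varepsilon\in(0,1)$, set
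\[
 M:=1+6^dp,\qquad k:=\log(176\,\kappa^2M^2/\varepsilon),\qquad r:=\lceil2C_{\rm inv}(2\kappa)^m\rho^*(k)\rceil.
\]
Given $\widetilde A\in\HH(r_0)$ with $r_0\ge n_0$ and $\norm{A-\widetilde A}\le ae^{-k}$, a deterministic algorithm computes $X\in\HH(r)$ with $\norm{A^{-1}-X}\le\varepsilon/a$, and hence $\norm{1-AX}\le\varepsilon$, in
\[
 O\big((\kappa^2p+|\log\varepsilon|)\,p^5\,(r+r_0)^2\,N\big)\quad\text{operations}.
\]
\end{corollary}

If $A$ itself belongs to $\HH(r_0)$, one takes $\widetilde A=A$ and $\rho=6^dpr_0$.

\begin{proof}
By scaling, we may assume $a=1$.

\emph{Step 1: a well-conditioned path.} On two copies of $I$, with the same points, define
\[
 H_\theta:=\begin{pmatrix}(1-\theta)1&\theta A\\-\theta A^*&(1-\theta)1\end{pmatrix},\qquad0\le\theta\le1,
\]
and define $\widetilde H_\theta$ in the same way from $\widetilde A$. The matrix $H_\theta$ is normal with eigenvalues $1-\theta\pm{\rm i}\theta s_j(A)$. Hence, $H_\theta\in\FF(2\rho,1)$, $\norm{H_\theta^{-1}}\le2\kappa$, and
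\begin{equation}\label{eq:path}
 \norm{H_\theta^{-1}-H_{\theta'}^{-1}}\le8\kappa^2|\theta-\theta'|.
\end{equation}
Moreover, $H_0=1$, and $A^{-1}$ is the lower left block of $H_1^{-1}$. By Theorem~\ref{thm:main}, every admissible block $b$ satisfies $s_{r+1}(H_\theta^{-1}|_b)\le2\kappa e^{-k}$.

\emph{Step 2: one Newton step.} Let $\delta:=\norm{Y-H_\theta^{-1}}\le1$, so that $\norm Y\le3\kappa$. For $Y':=2Y-Y\widetilde H_\theta Y$, we have
\[
 Y'-H_\theta^{-1}=-(Y-H_\theta^{-1})H_\theta(Y-H_\theta^{-1})+Y(H_\theta-\widetilde H_\theta)Y.
\]
The norm of this matrix is at most $\delta':=\delta^2+9\kappa^2e^{-k}$. Thus, $s_{r+1}(Y'|_b)\le\delta'+2\kappa e^{-k}$, and \eqref{eq:trunc} gives
\begin{equation}\label{eq:newton}
 \norm{T_rY'-H_\theta^{-1}}\le M(\delta^2+11\kappa^2e^{-k})=M\delta^2+\frac{\varepsilon}{16M}.
\end{equation}

\emph{Step 3: the algorithm.} Start with $\theta=0$ and $Y=1$. Raise $\theta$ to $1$ in $\lceil64M\kappa^2\rceil$ equal steps, and replace $Y$ by $T_rY'$ after each of them. Then $\delta\le1/(8M)$ holds by induction: by \eqref{eq:path}, raising $\theta$ leads to $\delta\le1/(4M)$, and \eqref{eq:newton} restores $\delta\le1/(8M)$. At $\theta=1$, each further Newton step replaces $\delta$ by at most $\delta/8+\varepsilon/(16M)$. After $\lceil\log_8(1/\varepsilon)\rceil$ such steps, $\delta\le\varepsilon$. Return the lower left block of $Y$.

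\emph{Step 4: cost.} Two applications of Lemma~\ref{lem:product} yield $Y'\in\HH(\tilde r)$ with $\tilde r\lesssim p^2(r+r_0)$ in $O(Np^4(r+r_0)^2)$ operations. A factored block of size $n_1\times n_2$ is truncated in $O((n_1+n_2)\tilde r^2)$ operations, so $T_r$ costs $O(Np\tilde r^2)$. The number of Newton steps is $O(\kappa^2p+|\log\varepsilon|)$.
\end{proof}

%=====================================================================
\section{Far-field and near-field estimates for the weighted matrix}\label{sec:weight}
%=====================================================================

\noindent
In this section, $A\in\FF(\rho,a)$ is invertible and $\kappa=a\norm{A^{-1}}\ge1$. We fix $k\ge1$ and a dyadic cube $Q_0$ of side $R$.

\subsection{Decomposition into near field and far field}
With the distance in the maximum norm, let
\[
 w(x):=\max\{0,\,1-\dist_\infty(x,Q_0)/R\}.
\]
This function equals $1$ on $Q_0$, vanishes outside $3Q_0$, and has Lipschitz constant $1/R$ in that norm. For $z\in\C$, we set
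\[
 D(z):=\diag\big(e^{zw(x_i)}\big),\qquad A(z):=D(z)AD(-z),\qquad\CC_zB:=D(z)BD(-z)-B.
\]
The matrix $A(z)$ is invertible for every $z$, and
\begin{equation}\label{eq:extract}
 A(z)^{-1}|_{I_{Q_0}\times I_{Q_0}^\far}=e^z\,A^{-1}|_{I_{Q_0}\times I_{Q_0}^\far}.
\end{equation}

For $t\in2^\Z$, let $A^t$ retain the entries $A_{ij}$ for which $x_i$ and $x_j$ lie in neighboring cubes of side $t$, and let its other entries be zero. Parents of neighbors are neighbors. Hence, $A_t:=A^{2t}-A^t$ consists of the blocks $A|_{I_Q\times I_{Q'}}$ of partners of side $t$. For all small $t$, the matrix $A^t$ equals the matrix $A^0$ that retains the entries with $x_i=x_j$. With $A_\infty:=A-A^R$, we obtain the finite decomposition
\[
 A=A^0+\sum_{t<R}A_t+A_\infty,\qquad\text{where }\CC_zA^0=0.
\]
The variation of the weight $e^{kw}$ at scale $t$ is measured by $\xi_t:=kt/R$. We set $c_0:=6^{-d}/600$ and define
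\[
 E^\near(z):=\sum_{t<R,\ \xi_t\le c_0/\kappa}\CC_zA_t,\qquad
 E^\far(z):=\sum_{t<R,\ \xi_t>c_0/\kappa}\CC_zA_t+\CC_zA_\infty.
\]
Both are entire functions that vanish at $z=0$, and
\begin{equation}\label{eq:split}
 A(z)=A+E^\near(z)+E^\far(z).
\end{equation}

\begin{lemma}\label{lem:block}
Let $Q,Q'$ be partners of side $t<R$, let $B:=A|_{I_Q\times I_{Q'}}$, and let $|z|\le6k$. Then $\CC_zB$ is the sum of two matrices of the form $XBY$ with
$\norm X\norm Y\le24\,\xi_t\,e^{48\xi_t}$.
It vanishes unless $Q$ or $Q'$ is an occupied subcube of $3Q_0$.
\end{lemma}

\begin{proof}
Let $w_0$ be the value of $w$ at some point of $Q$. On $Q\cup Q'$, we have $|w-w_0|\le4t/R$, so that $|z(w-w_0)|\le24\xi_t$. Put $D_1:=\diag(e^{z(w(x_i)-w_0)})_{i\in I_Q}$ and $D_2:=\diag(e^{-z(w(x_j)-w_0)})_{j\in I_{Q'}}$. Then
\[
 \CC_zB=D_1BD_2-B=(D_1-1)BD_2+B(D_2-1).
\]
The bound follows from $|e^\zeta-1|\le|\zeta|e^{|\zeta|}$. The last claim holds because $w=0$ outside $3Q_0$.
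\end{proof}

\subsection{Estimate for the near-field part}
This part needs no information on $A$ beyond its norm.

\begin{proposition}[Near-field bound]\label{prop:near}
For $|z|\le6k$, we have $\norm{A^{-1}}\,\norm{E^\near(z)}\le1/2$.
\end{proposition}

\begin{proof}
For the scales in $E^\near$, we have $48\xi_t\le1$. Lemma~\ref{lem:block} and Facts~\ref{facts}(iii) give $\norm{\CC_zA_t}\le6^d\cdot48e\,\xi_t\,a$. The numbers $\xi_t$ form a geometric sequence with sum at most $2c_0/\kappa$. Therefore,
\[
 \norm{E^\near(z)}\le6^d\cdot96e\,c_0\,\frac a\kappa=\frac{96e}{600}\,\frac1{\norm{A^{-1}}}\le\frac1{2\norm{A^{-1}}}.\qedhere
\]
\end{proof}

\subsection{Estimates for the far-field part}
We first bound the contribution of a single block.

\begin{lemma}[Local far-field bound]\label{lem:far}
Let $B$ be a submatrix of a far-field block of $A$, let $\beta>0$, and set $\lambda:=1+\log^+\beta$. Then $\Lambda(\beta B/a)\lesssim\lambda\rho(\lambda)$.
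\end{lemma}

\begin{proof}
At most $\rho(\lambda)$ singular values of $B/a$ exceed $e^{-\lambda}$. Each of them contributes at most $\log(1+\beta)\le\lambda$. For $i=0,1,\dots$, at most $\rho(\lambda+i+1)$ singular values lie in $(e^{-\lambda-i-1},e^{-\lambda-i}]$, and each of these contributes at most $\beta e^{-\lambda-i}\le e^{-i}$. By \eqref{eq:growth}, $\rho(\lambda+i+1)\le C_\rho(i+2)^\nu\rho(\lambda)$. Summation over $i$ proves the claim.
\end{proof}

\begin{proposition}[Far-field bound]\label{prop:far}
For $|z|\le6k$, we have
\[
 \Lambda\big(2\norm{A^{-1}}\,E^\far(z)\big)\le L:=C_\far\,\kappa^m\,k\,\rho^*(k),
\]
where $C_\far>0$ depends only on $d$, $m$, $C_{\dim}$, and $C_\rho$.
\end{proposition}

\begin{proof}
By Facts~\ref{facts}(ii), it suffices to add the contributions of the individual blocks.

\emph{Step 1: one scale.} Let $t<R$ and $\xi:=\xi_t$. By \eqref{eq:dim} and Lemma~\ref{lem:block}, the matrix $\CC_zA_t$ has $\lesssim(R/t)^m=(k/\xi)^m$ non-zero blocks. We apply Lemma~\ref{lem:far} with $\beta=48\kappa\xi e^{48\xi}$ to the two terms that make up each block. This yields
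\begin{equation}\label{eq:level}
 \Lambda\big(2\norm{A^{-1}}\,\CC_zA_t\big)\lesssim(k/\xi)^m\lambda_\xi\,\rho(\lambda_\xi),\qquad\lambda_\xi:=1+\log^+(\kappa\xi)+\xi.
\end{equation}

\emph{Step 2: the term $A_\infty$.} We write $\CC_zA_\infty=(D(z)-1)A_\infty D(-z)+A_\infty(D(-z)-1)$. The matrices $D(\pm z)-1$ are supported on the indices of the $3^d$ cubes $Q\subset3Q_0$ of side $R$. The block row of $A_\infty$ that belongs to such a cube is $A|_{I_Q\times I_Q^\far}$, and the block column is $A|_{I_Q^\far\times I_Q}$. Hence, $\CC_zA_\infty$ is a sum of $2\cdot3^d$ matrices $XBY$, where $B$ is a far-field block and $\norm X\norm Y\le e^{12k}$. Lemma~\ref{lem:far} with $\beta=2\kappa e^{12k}$ shows that $A_\infty$ satisfies \eqref{eq:level} with $\xi=k$.

It remains to sum \eqref{eq:level} over all $\xi\in\{k,k/2,k/4,\dots\}$ with $\xi>c_0/\kappa$.

\emph{Step 3: the scales $\xi<1$.} Choose the integer $i\ge0$ with $2^i<\kappa\xi/c_0\le2^{i+1}$. Each $i$ belongs to at most one $\xi$. We have $\lambda_\xi\lesssim1+i$ and $(k/\xi)^m\lesssim(k\kappa)^m2^{-im}$. By \eqref{eq:growth}, these scales contribute
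\[
 \lesssim(k\kappa)^m\rho(1)\sum_{i\ge0}2^{-im}(1+i)^{1+\nu}\lesssim\kappa^mk^m\rho(1)\le\kappa^mk\rho^*(k).
\]

\emph{Step 4: the scales $1\le\xi\le k$.} Here, $\lambda_\xi\lesssim(1+\log\kappa)\xi$. By \eqref{eq:growth},
\[
 \lambda_\xi\rho(\lambda_\xi)\lesssim(1+\log\kappa)^{1+\nu}\xi\rho(\xi)\lesssim\kappa^m\xi\rho(\xi).
\]
Each interval $[2^j,2^{j+1})$ with $0\le j\le\log_2k$ contains exactly one of these $\xi$. Their contribution is thus $\lesssim\kappa^mk\sum_\xi(k/\xi)^{m-1}\rho(\xi)\lesssim\kappa^mk\rho^*(k)$.
\end{proof}

%=====================================================================
\section{Far-field estimates for integral operators}\label{sec:kernel}
%=====================================================================

\noindent
This section verifies Definition~\ref{def:F} for discretized integral operators. The argument is the expansion behind the fast multipole method~\cite{GR87}, adapted to graded meshes. As in~\cite{AFF15}, the far field is the trace of a potential that solves a homogeneous equation near the cube.

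Let $\gamma\ge1$. Suppose that each index $i$ comes with a closed set $\omega_i\ni x_i$ and a size $h_i\ge\diam\omega_i$, $h_i>0$, and that the union of all $\omega_i$ has diameter at most $R_0$. We assume
\begin{align}
 h_j&\le\gamma\big(h_i+\dist(\omega_i,\omega_j)\big)&&\text{for all }i,j\in I,\label{eq:K1}\\
 \sum_{j:\ \omega_j\cap U\ne\emptyset}\min\{h_j,t\}^m&\le\gamma t^m&&\text{for every ball $U$ of radius $t$.}\label{eq:K2}
\end{align}
Whenever $\dist(\omega_i,\omega_j)>\gamma\min\{h_i,h_j\}$, the matrix entry shall be
\begin{equation}\label{eq:K3}
 A_{ij}=\sum_{1\le l\le\gamma}\iint g_l(x-y)\,d\mu_{i,l}(x)\,d\mu'_{j,l}(y).
\end{equation}
Here, $\mu_{i,l}$ and $\mu'_{i,l}$ are complex measures on $\omega_i$ of total variation at most $\gamma h_i^{m/2}$. The other entries are arbitrary. The kernels $g_l\in C^\infty(\R^d\setminus\{0\})$ satisfy
\begin{equation}\label{eq:K4}
 P(\partial)g_l=0,\qquad|\partial^\alpha g_l(z)|\le\gamma^{|\alpha|+1}\alpha!\,|z|^{-m-|\alpha|}\quad\text{for }0<|z|\le2R_0
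\end{equation}
and all multi-indices $\alpha$, where $P\ne0$ is a polynomial of degree at most $\gamma$.

\begin{proposition}\label{prop:kernel}
Under these assumptions, $A\in\FF(Ck^{d-1},a)$ for every $a\ge\max\{1,\norm A\}$. The constant $C$ depends only on $d$, $m$, and $\gamma$.
\end{proposition}

\begin{proof}
The assumptions are invariant under transposition. It therefore suffices to consider a non-empty block $A|_{I_Q\times I_Q^\far}$. The side $t$ of $Q$ then satisfies $t\le R_0$. Set $c:=1/(8ed\gamma)$. In this proof, constants depend on $d$, $m$, and $\gamma$.

\emph{Step 1: removal of large elements.} Discard the rows $i$ with $h_i>ct$. Discard also the columns $j$ for which $\omega_j$ meets $2Q$; these have $h_j\ge t/2$. By \eqref{eq:K2}, a bounded number of rows and columns is removed, which changes every $\varepsilon$-rank by a bounded amount. The remaining pairs satisfy $\dist(\omega_i,\omega_j)\ge t/4>\gamma h_i$, so \eqref{eq:K3} applies. Split the remaining rows into a bounded number of groups, such that the sets $\omega_i$ of one group lie in a closed ball $U$ of radius $2ct$ around a point $x_{i_0}$ of that group. It suffices to treat one group.

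\emph{Step 2: interior estimates.} Let $v$ be a vector of Euclidean norm $1$ on the remaining columns, and define the potentials
\[
 u_l(x):=\sum_jv_j\int g_l(x-y)\,d\mu'_{j,l}(y).
\]
Then $(Av)_i=\sum_l\int u_l\,d\mu_{i,l}$ for all rows $i$ of the group. The distances $d_j:=\dist(x_{i_0},\omega_j)$ are at least $t/2$, and \eqref{eq:K1} gives $h_j\le2\gamma d_j$. We apply \eqref{eq:K2} to the indices with $d_j\in[2^{\ell-1}t,2^\ell t)$, $\ell=0,1,\dots$, and obtain $\sum_jh_j^md_j^{-2m}\lesssim t^{-m}$. For $x\in U$ and $y\in\omega_j$, we have $t/4\le d_j/2\le|x-y|\le2R_0$. Hence, \eqref{eq:K4} and the Cauchy--Schwarz inequality yield
\[
 |\partial^\alpha u_l(x)|\lesssim\alpha!\,(4\gamma/t)^{|\alpha|}\,t^{-m/2}\quad\text{for }x\in U.
\]

\emph{Step 3: Taylor expansion.} Replace $u_l$ by its Taylor polynomial of degree $n$ at $x_{i_0}$. There are at most $d^{n+1}$ multi-indices of order $n+1$, so the error on $U$ is
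$\lesssim(8d\gamma c)^{n+1}t^{-m/2}\le e^{-n}t^{-m/2}$. By \eqref{eq:K2}, the rows of the group satisfy $\sum_ih_i^m\lesssim t^m$. The resulting error in $Av$ therefore has Euclidean norm $\lesssim e^{-n}$.

Let $\mathcal P_n$ denote the polynomials of degree at most $n$. The Taylor polynomial is determined by the functional $\pi\mapsto\pi(\partial)u_l(x_{i_0})$ on $\mathcal P_n$. This functional vanishes on $P\cdot\mathcal P_{n-\deg P}$. The Taylor polynomials thus lie in a space, independent of $v$, of dimension $\dim\mathcal P_n-\dim\mathcal P_{n-\deg P}\lesssim n^{d-1}$. The choice $n=\lceil k+C\rceil$ completes the proof.
\end{proof}

\begin{remark}
Point masses in \eqref{eq:K3} cover collocation and Nystr\"om matrices, and the unrestricted entries leave room for local corrections. Condition \eqref{eq:K4} also holds for the layer kernels of the Stokes and Lam\'e systems and of the Helmholtz equation at a fixed wavenumber. For volume integral equations, $m=d$, and Theorem~\ref{thm:main} gives ranks $O(\kappa^dk^{d-1}(1+\log k))$.
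\end{remark}

%=====================================================================
\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:proof}
%=====================================================================

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The transpose of $A$ also belongs to $\FF(\rho,a)$. It therefore suffices to treat $B=A^{-1}|_{I_{Q_0}\times I_{Q_0}^\far}$. We use the notation of Section~\ref{sec:weight}, and let $|z|\le6k$.

\emph{Step 1: absorption of the near field.} By Proposition~\ref{prop:near}, the matrix $A+E^\near(z)$ is invertible, and its inverse has norm at most $2\norm{A^{-1}}$. By \eqref{eq:split},
\begin{equation}\label{eq:factor}
 A(z)=\big(A+E^\near(z)\big)\big(1+F(z)\big),\qquad F(z):=\big(A+E^\near(z)\big)^{-1}E^\far(z).
\end{equation}
Facts~\ref{facts}(i) and Proposition~\ref{prop:far} show
\begin{equation}\label{eq:upper}
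 s_j(1+F(z))\le1+s_j(F(z))\quad\text{and}\quad\prod_{j=1}^N\big(1+s_j(F(z))\big)\le e^L.
\end{equation}

\emph{Step 2: a lower bound for the determinant.} The function $f(z):=\det(1+F(z))$ is holomorphic for $|z|<6k$, and $f(0)=1$. It has no zeros, because $A(z)$ is similar to $A$. By \eqref{eq:upper}, $|f|\le e^L$. Hence, $L-\log|f|$ is a non-negative harmonic function on the disc, with value $L$ at the center. By Harnack's inequality, its value at half the radius is at most $3L$. This means
\begin{equation}\label{eq:lower}
 |f(3k)|\ge e^{-2L}.
\end{equation}

\emph{Step 3: small singular values.} Let $r:=\lceil3L/k\rceil$. If $r>N$, then $\rank B\le r-1$. Otherwise, \eqref{eq:upper} shows that the product of the $N-r$ largest singular values of $1+F(3k)$ is at most $e^L$. By \eqref{eq:lower}, the product of the $r$ smallest ones is at least $e^{-3L}$. Consequently,
\[
 s_r\big((1+F(3k))^{-1}\big)^r\le\prod_{j=1}^rs_j\big((1+F(3k))^{-1}\big)\le e^{3L}\le e^{kr}.
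\]
Together with \eqref{eq:factor}, this gives $s_r(A(3k)^{-1})\le2\norm{A^{-1}}e^k$. Now \eqref{eq:extract} yields
\[
 s_r(B)\le e^{-3k}s_r\big(A(3k)^{-1}\big)\le2e^{-2k}\norm{A^{-1}}\le e^{-k}\norm{A^{-1}}.
\]
In both cases, $\rank_{\norm{A^{-1}}e^{-k}}(B)\le r-1\le3L/k=3C_\far\,\kappa^m\rho^*(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
All points will lie in $\R^m\times\{0\}\subseteq\R^d$, so that \eqref{eq:dim} holds with $C_{\dim}=1$.

\emph{Step 1: transport at one scale.} Let $t\le1$ be dyadic, $\theta\in(0,1)$, and let $n\ge1$ be an integer. Take the centers of the $m$-dimensional dyadic cubes of side $t$ in $[0,3)\times[0,1)^{m-1}$, and attach $n$ indices to each center. Let $S$ move the $n$ unknowns at a center $x$ to the center $x+te_1$, and map them to zero if there is no such center. Then $\norm S\le1$, and $A_{t,\theta,n}:=1-\theta S$ satisfies
\[
 \norm{A_{t,\theta,n}}\le2,\qquad A_{t,\theta,n}^{-1}=\sum_{\ell\ge0}\theta^\ell S^\ell,\qquad\norm{A_{t,\theta,n}^{-1}}\le\frac1{1-\theta}.
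\]
In the inverse, consider the columns at the centers with first coordinate $t/2$ and the rows at those with first coordinate $2+t/2$. They form a submatrix of a far-field block of $Q_0=[0,1)^d$. This submatrix is $\theta^{2/t}$ times the identity of size $nt^{1-m}$.

\emph{Step 2: the profile of direct sums.} Let $A$ be a direct sum of such matrices with distinct values of $t$, and let $Q$ be a dyadic cube of side $t'$. Points in $Q$ and points outside $3Q$ are more than $t'$ apart in the maximum norm. Hence, only summands with $t\ge2t'$ contribute to the far-field blocks of $Q$. The centers of these summands belong to $t'\Z^d$, and $Q$ contains only one point of this lattice. A point is a center for at most one value of $t$. Each far-field block of $A$ is therefore zero, or its non-zero singular values are $n$ copies of $\theta$ for a single summand.

\emph{Step 3: proof of} (i). Take the direct sum over $j=0,\dots,J$ with
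\[
 t_j:=2^j/k,\qquad\theta_j:=e^{-2^j},\qquad n_j:=\lfloor\rho(2^j)\rfloor.
\]
If $\theta_j>2e^{-k'}$, then $2^j<k'$ and $n_j\le\rho(k')$. By Step~2, $A\in\FF(\rho,2)$. Also, $\norm{A^{-1}}\le(1-e^{-1})^{-1}\le2$. Since $\theta_j^{2/t_j}=e^{-2k}$ for all $j$, Step~1 exhibits a submatrix of a far-field block of $A^{-1}$ that equals $e^{-2k}$ times the identity of size $\sum_jn_j(k/2^j)^{m-1}\ge\rho^*(k)/2$.

\emph{Step 4: proof of} (ii). Take a single summand with $t=1/(Kk)$, $\theta=1-1/K$, and $n=1$. Its far-field blocks have rank at most $1$, and $\norm{A^{-1}}\le K$. The submatrix from Step~1 has size $(Kk)^{m-1}$, and $\theta^{2/t}=(1-1/K)^{2Kk}\ge e^{-4k}$.
\end{proof}

%=====================================================================
\appendix
\section{}
%=====================================================================

\noindent
The following estimate is known for general block partitions~\cite{GH03}. We include a proof for the partition of Section~\ref{sec:H}.

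\begin{lemma}\label{lem:product}
Let $r\ge n_0$ and $X,Y\in\HH(r)$. Then $XY\in\HH(Cpr)$, and an exact factored representation can be computed in $O(Np^2r^2)$ operations. The constants depend only on $d$.
\end{lemma}

\begin{proof}
Let $X_\ell$ collect the blocks of $X$ that belong to cubes of side $2^{-\ell}$. All of them have rank at most $r$, including the blocks of neighbors for $\ell=p$. Put $X_{\ge\ell}:=\sum_{\ell'\ge\ell}X_{\ell'}$, and use the same notation for $Y$. Then
\[
 XY=\sum_{\ell=2}^p\big(X_\ell Y_{\ge\ell}+X_{\ge\ell+1}Y_\ell\big).
\]
The matrices $X_{\ge\ell}$ and $Y_{\ge\ell}$ couple two cubes of side $2^{-\ell}$ only if their centers differ by at most $3\cdot2^{-\ell}$ in each coordinate. A block $UV^*$ of $X_\ell$ gives rise to the term $U(Y_{\ge\ell}^*V)^*$ of rank at most $r$. This term involves a bounded number of cubes of side $2^{-\ell}$, and it is computed in $O(pr^2)$ operations per index in these cubes. The blocks of $Y_\ell$ are treated in the same way. Summation over all cubes and levels gives the cost $O(Np^2r^2)$.

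A term of level $\ell$ only couples points at distance less than $7\cdot2^{-\ell}$ in the maximum norm. It therefore misses all admissible blocks of level at most $\ell-3$. Each block of a finer level meets a bounded number of terms of level $\ell$. Every block of $XY$ is thus a sum of $O(p)$ restricted terms of rank at most $r$. Collecting their factors takes $O(Np^2r)$ operations.
\end{proof}

\end{document}
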